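# Tropical superelliptic curves in composite degree and wild residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt and Helminck proved that tropical superelliptic covers of prime degree are realizable when the residue characteristic $p$ does not divide the degree. We give a necessary and sufficient numerical criterion for realizability in every degree $n$ with $p^2\nmid n$. This covers every squarefree degree in every residue characteristic. The main step is to determine exactly which orders of zeros and poles an exact differential form on $\mathbb P^1$ can have in characteristic $p$. This also gives a numerical answer to a question of Dang on deformations of Artin–Schreier covers.

## 1. Introduction

### 1.1. The problem

Let $K$ be an algebraically closed field of characteristic $0$, complete for a nontrivial non-Archimedean valuation $\operatorname{val}$. Let $\Lambda$ be its value group and $k$ its residue field, of characteristic $p\ge0$. Put $G=\mathbb Z/n$, with $n\ge2$.

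Let $T$ be a finite metric tree whose bounded edges have lengths $|e|\in\Lambda$. We allow legs, meaning infinite edges with only one vertex. A *tropical $G$-cover* is a connected weighted metric graph $\Sigma$ with a $G$-action and quotient $T$, in which the edges above $e$ have length $|e|/n_e$. Here $n_x$ is the order of the stabilizer of a vertex or edge above $x$. Write $w_v$ for the weight of the vertices above $v$. The tree $T$ lifts to $\Sigma$ and $G$ is cyclic, so the numbers $n_v,n_e,w_v$ determine the cover.

The cover is *realizable* if it arises as follows. There are a connected $G$-cover $\varphi:X\to\mathbb P^1_K$, a finite set $B$ containing its branch points, and a skeleton $T$ of $(\mathbb P^1,B)$, such that the preimage of $T$ is a skeleton $\Sigma$ of $(X,\varphi^{-1}B)$. Skeleta come with their vertex sets, as in [BPR]. Removing the vertices and marked points leaves open discs, one open annulus for each bounded edge, and one punctured disc for each leg. Weights are the genera of the residue curves.

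### 1.2. Previous results

**Tame case ($p\nmid n$).** Brandt and Helminck [BH] proved that, for prime $n$, the local Riemann–Hurwitz equations suffice for realizability. They conjectured the same for composite $n$. Amini, Baker, Brugallé and Rabinoff [ABBR] reduce tame lifting to the existence of covers of the residue curves. Len, Ulirsch and Zakharov [LUZ] treat all abelian groups and all base graphs: a cover is realizable exactly when its stabilizers come from a class in an extended homology group.

**Wild case ($p\mid n$).** Brandt and Helminck propose this case as a direction for future research. Following Green and Matignon [GM], Henrio [He] described order $p$ automorphisms of discs and annuli by Hurwitz trees. Cohen, Temkin and Trushin [CTT] found necessary conditions on the slopes of the different. Brezner and Temkin [BT] proved a lifting theorem for minimally wild covers.

These wild lifting theorems take differential forms on the residue curves as part of their input. They do not decide whether a given tropical cover admits such forms. Henrio gives a criterion that is sufficient but not necessary, and Dang [Da] treats the analogous problem in equal characteristic by computation in small cases. Moduli of exact forms, including their dimensions, are studied by Wakabayashi [Wa] and Hippold [Hi1, Hi2]. To my knowledge, no general criterion for their non-emptiness was known, even on $\mathbb P^1$.

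### 1.3. Results

Suppose $p>0$ and put $\ell=p-2$. Let $d_1,\dots,d_N$ be integers with $d_i\not\equiv-1$ and $\sum d_i\equiv-2\pmod p$. Let $a_i\in[0,\ell]$ be the residue of $d_i$, and define $\kappa\ge0$ by
$$\sum_i a_i=\kappa p+\ell .$$
Call $(d_i)$ **admissible** if
$$\sum_{i\in I}(\ell-a_i)+\sum_{i\notin I}a_i\ \ge\ \ell\qquad\text{for every } I\subseteq\{1,\dots,N\}\text{ with }|I|\equiv\kappa \pmod 2. \tag{1}$$
Lemma 2.1 reduces (1) to a single inequality. It always holds for $p=2$ and $p=3$.

Put $\tau=\frac{p}{p-1}\operatorname{val}(p)$. Call a vertex or edge $x$ *wild* if $p\mid n_x$. In any residue characteristic, consider the following condition.

**(T)** For each vertex $v$ and each prime $r\neq p$ dividing $n_v$, the number of edges $e$ at $v$ with $r\nmid n_v/n_e$ is at least $2$, and is even if $r=2$.

**Theorem A.** *Let $\Sigma\to T$ be a tropical $\mathbb Z/n$-cover.*

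*(a) Suppose $p\nmid n$, which includes $p=0$. The cover is realizable if and only if* (T) *holds and every vertex satisfies*
$$2w_v-2=n_v\Big(-2+\sum_{e\ni v}\big(1-\tfrac1{n_e}\big)\Big).$$

*(b) Suppose $p\mid n$ and $p^2\nmid n$. The cover is realizable if and only if* (T) *holds and there is a continuous function $\delta:T\to[0,\tau]$, affine with integer slope on each edge, with the following properties. At a vertex $v$, $s_e$ denotes the outgoing slope along $e$.*

- **(RH)** *Every vertex satisfies*
$$2w_v-2=n_v\Big(-2+\sum_{e\ni v}\big(1-\tfrac1{n_e}+\tfrac{p-1}{p}s_e\big)\Big).$$
- **(W1)** *On edges that are not wild, $\delta\equiv0$. On a wild edge, either $\delta\equiv\tau$ or the slope is prime to $p$. Every wild vertex lies on a wild edge.*
- **(W2)** *If $\delta(v)>0$, then $\sum_{e\ni v}(s_e+1)=2$.*
- **(W3)** *If $0<\delta(v)<\tau$, then $(-s_e-1)_{e\ni v}$ is admissible.*

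There is only one candidate for $\delta$. Its slopes on legs vanish, and (RH) prescribes the sum of its slopes at each vertex. On a tree, this determines all slopes. Moreover, $\Sigma$ is connected, so some vertex is wild and $\delta\not\equiv0$. Applying (W1) and (W2) at a maximum gives $\max\delta=\tau$.

Part (b) is the main result. Part (a) also follows quickly from [LUZ] and Harvey's conditions [Ha]. The new input for (b) is the following theorem, valid over any algebraically closed field $k$ of characteristic $p>0$.

**Theorem B.** *Let $d_1,\dots,d_N$ be integers with sum $-2$, none congruent to $-1$ modulo $p$. There is an exact form on $\mathbb P^1_k$ with divisor $\sum d_i[x_i]$, for some distinct points $x_i$, if and only if $(d_i)$ is admissible.*

*If $N=\kappa+3$, the number of such configurations in $M_{0,N}(k)$ is*
$$\kappa!\,\dim\big(V_{\ell-a_1}\otimes\dots\otimes V_{\ell-a_N}\big)^{\mathrm{SL}_2(\mathbb C)},\qquad V_j=\operatorname{Sym}^j\mathbb C^2 .$$

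This number is $p^{\kappa}$ times the genus zero $p$-spin invariant computed by Pandharipande, Pixton and Zvonkine [PPZ]; see also [CKS]. Their formula and the WDVV method suggested the argument in §2.4, although we use no spin theory. Inequalities of the shape (1) also appear in Osserman's work on rational functions with prescribed ramification [Os].

**Corollary C.** *Let $h=h_1+\dots+h_r$, where $r\ge2$, all $h_i\ge2$, and none of $h,h_1,\dots,h_r$ is $1$ modulo $p$. A $\mathbb Z/p$-extension of $k[[x]]$ of conductor $h$ deforms over $k[[t]]$ to a cover with generic conductors $h_1,\dots,h_r$ if and only if $(h-2,-h_1,\dots,-h_r)$ is admissible.*

This answers the local deformation question of [Da, §2] in numerical terms.

**Example 1.1.** The conjecture of [BH] fails for every composite $n$. Assume $p\nmid n$, and let $r$ be a prime divisor of $n$. Join two vertices $u,v$ with $n_u=n_v=n$ by an edge with $n_e=1$. Give $u$ two legs with $n_e=n$, and give $v$ four legs with $n_e=r$. The Riemann–Hurwitz equations hold with $w_u=0$ and $w_v=n+1-2n/r$. But (T) fails at $v$ for every prime dividing $n/r$.

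**Example 1.2.** Condition (W3) does not follow from the others. Let $n=p=7$, and let all stabilizers be $G$. Take a vertex with $\delta=\tau/2$ and five edges of slopes $1,1,2,2,-9$. End the first four at vertices with $\delta=\tau$, carrying $2,2,3,3$ legs. End the fifth at a vertex with $\delta=0$ and weight $24$. All other weights are $0$. Every condition except (W3) holds. The residues at the centre are $(5,5,4,4,1)$, so $\kappa=2$, and (1) fails for $I=\{1,2,3,4\}$.

The case $p^2\mid n$ is not treated here.

## 2. Exact forms

For $p=2$, all $d_i$ are even, every form with such a divisor is exact, and Theorem B is immediate. Assume that $p$ is odd.

A *type* is a tuple of integers $a\in[0,\ell]^N$ with sum $\kappa p+\ell$. Two forms on $\mathbb P^1$ whose divisors agree modulo $p$ differ by a $p$-th power factor. Exactness therefore depends only on the points $x_i$ and the type. Adding zero entries changes neither existence nor admissibility, so we may assume $N\ge3$.

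Let $Z(a)\subset M_{0,N}$ be the locus where the form is exact. We say that $a$ *occurs* if $Z(a)\neq\emptyset$.

### 2.1. Necessity

Write $\kappa=\nu\ell+\rho$ with $0\le\rho<\ell$, and put
$$q=\kappa+1+2\nu=\nu p+\rho+1 .$$
Then $\sum a_i=q\ell+2\rho$ and $p\nmid q$. In this subsection, pad $a$ with zeros so that $N\ge q+2$.

**Lemma 2.1.** *A type is admissible if and only if its $q+1$ largest entries sum to at most $q\ell+\rho$. Equivalently, as a partition it is dominated by*
$$\mu=(\underbrace{\ell,\dots,\ell}_{q},\rho,\rho).$$

*Proof.* Write $|I|=q+1+2s$. Inequality (1) says that $\sum_Ia_i\le(q+s)\ell+\rho$. For $s\ge1$, this follows from $\sum_Ia_i\le q\ell+2\rho$. For $s\le-1$, it follows from $\sum_Ia_i\le|I|\ell$. Only $s=0$ remains. This is also the only inequality for dominance by $\mu$ that is not automatic. ∎

**Lemma 2.2.** *A type that occurs is admissible.*

*Proof.* Take a configuration in $Z(a)$ with all $x_i$ finite, and let $|I|=q+1$. The form
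$$\omega=\prod_{i\in I}(x-x_i)^{a_i-p}\prod_{i\notin I}(x-x_i)^{a_i}\,dx$$
is exact and has order $(q-\kappa)p=(2\nu+1)p$ at $\infty$. For any polynomial $h$ of degree at most $\nu$, the form $h(x^p)\omega$ is exact and has order at least $(\nu+1)p$ at $\infty$.

Integrate its partial fraction expansion term by term. This gives a primitive $F_h$ that depends linearly on $h$ and vanishes at $\infty$. Its poles are among the $x_i$ with $i\in I$, and have orders at most $p-1-a_i$.

In the expansion of $F_h$ in $u=1/x$, the only possible terms of order less than $(\nu+1)p$ are $u^p,\dots,u^{\nu p}$. The space of polynomials $h$ has dimension $\nu+1$, so some $h\ne0$ kills these $\nu$ coefficients. Then $F_h\ne0$ has a zero of order at least $(\nu+1)p$. Counting poles gives
$$\sum_{i\in I}(p-1-a_i)\ge(\nu+1)p .$$
Since $q=\nu p+\rho+1$, this rearranges to $\sum_Ia_i\le q\ell+\rho$. ∎

### 2.2. Smoothness

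Put $x_N=\infty$ and $P=\prod_{i<N}(x-x_i)^{a_i}$, so that $\kappa p\le\deg P\le\kappa p+\ell$. Let $E_m$ be the coefficient of $x^{mp-1}$ in $P$. Then $P\,dx$ is exact if and only if $E_1=\dots=E_\kappa=0$. For the next lemma, compare [Wa, Hi1].

**Lemma 2.3.** *These equations have independent differentials along $Z(a)$. Thus $Z(a)$ is empty or smooth of pure dimension $N-3-\kappa$.*

*Proof.* First let all finite $x_i$ vary. The derivatives $\partial P/\partial x_i=-a_iP/(x-x_i)$ span the space $W$ of polynomials of degree less than $\deg P$ that are divisible by $\prod_{a_i>0}(x-x_i)^{a_i-1}$.

Fix $m\le\kappa$. For each $i$ with $a_i>0$, there is a polynomial $H_i$ with
$$H_i'\equiv x^{mp-1}\pmod{(x-x_i)^{a_i-1}},$$
because $a_i<p$. Choose $H$ of degree less than $\deg P$ with $H\equiv H_i$ modulo $(x-x_i)^{a_i}$ for all these $i$. Then $x^{mp-1}-H'\in W$. Its coefficient of $x^{m'p-1}$ is $1$ if $m'=m$, and $0$ otherwise. Hence the $dE_m$ are independent.

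The zero set is invariant under affine changes of $x$. Along it, the $dE_m$ therefore vanish on the tangent spaces to the affine orbits. They remain independent after two of the finite points are fixed. ∎

### 2.3. Gluing and degeneration

Let $S\sqcup S'$ be a partition of the indices with $|S|,|S'|\ge2$, and let $D_S\subset\overline M_{0,N}$ be the corresponding boundary divisor. Write
$$A=\sum_{i\in S}a_i=\kappa'p+b,\qquad 0\le b<p .$$
If $b\le\ell$, then
$$a'=(a_S,\ell-b),\qquad a''=(b,a_{S'})$$
are types, with invariants $\kappa'$ and $\kappa-\kappa'$. Let $\overline Z(a)$ be the closure of $Z(a)$ in $\overline M_{0,N}$.

**Lemma 2.4.** *If $b\le \ell$, then $\overline Z(a)$ contains $Z(a')\times Z(a'')\subset D_S$, and is smooth and transverse to $D_S$ there. In particular, if $a'$ and $a''$ occur, so does $a$.*

*Proof.* Put two points of $S'$ at $\infty$ and $1$. Write $x_i=tu_i$ for $i\in S$, with two of the $u_i$ equal to $0$ and $1$. These are coordinates near the open stratum of $D_S$, which is given by $t=0$.

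We have $P(x)=t^AR(x/t)Q(x)$, where $R(u)=\prod_{S}(u-u_i)^{a_i}$, and $Q$ is the product of the remaining factors. Note that $Q(0)\neq0$. Expanding gives the following.

- For $m\le\kappa'$, the quotient $E_m/t^{A-mp+1}$ is regular. At $t=0$, it equals $Q(0)$ times the coefficient of $u^{mp-1}$ in $R$.
- For $m>\kappa'$, the value of $E_m$ at $t=0$ is the coefficient of $x^{(m-\kappa')p-1}$ in $x^bQ$.

These $\kappa$ functions cut out $Z(a)$ for $t\ne0$, and $Z(a')\times Z(a'')$ for $t=0$. By Lemma 2.3 for $a'$ and $a''$, their zero scheme is smooth over the $t$-line along $t=0$. ∎

Consider a stable marked curve of genus $0$. Label each special point $y$ of a component by the residue modulo $p$ of the sum of the $a_i$ whose marked points lie at or beyond $y$.

**Lemma 2.5.** *At a point of $\overline Z(a)$, the labels on each component $C$ form a type $a^C$, and $C$ lies in $Z(a^C)$. Moreover, $\sum_C\kappa(a^C)=\kappa$. If the point lies on $D_S$, then $b\le\ell$, and both $a'$ and $a''$ occur.*

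*Proof.* The point is the limit of a $k((\pi))$-point of $Z(a)$. Choose an affine coordinate, with $x_N=\infty$, that reduces to a coordinate on $C$. Scale $P$ to be integral with nonzero reduction $\bar P$. Its coefficients of $x^{mp-1}$ still vanish, so $\bar P\,dx$ is exact.

The orders of this form are congruent to the labels at the special points, and are zero elsewhere. A nonzero exact form has no order congruent to $-1$. This proves the first assertion.

The two labels at a node sum to $\ell$. Summing all labels therefore gives $\sum_C\kappa(a^C)=\kappa$. The last assertion follows by repeatedly applying Lemma 2.4 on each side of the node defining $D_S$. ∎

### 2.4. The rigid case

Call a type *rigid* if $N=\kappa+3$. Taking $I$ to be the complement of $\{i\}$ in (1), Lemma 2.2 gives:
$$\text{if a rigid type occurs, then } a_i\ge\kappa\text{ for all }i. \tag{2}$$

Put $[c]=(X^c-X^{-c})/(X-X^{-1})$, the character of $V_{c-1}$, with $[0]=0$. Let $J$ be the linear functional on characters that gives the multiplicity of the trivial representation. For an integer tuple of length $\kappa+3$, sum $\kappa p+\ell$ and entries at most $p-1$, define
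$$M(a)=|Z(a)|,\qquad M'(a)=\kappa!\,J\Big(\prod_i[p-1-a_i]\Big).$$
Here $M(a)=0$ by convention if an entry lies outside $[0,\ell]$.

If an entry equals $p-1$, then $M'(a)=0$. Otherwise, the highest weights $\ell-a_i$ have even sum $2(\ell-\kappa)$. By the Clebsch–Gordan rule, invariants exist exactly when no weight exceeds half this sum. So in this case
$$M'(a)>0\iff a_i\ge\kappa\text{ for all }i. \tag{3}$$
In particular, $M'$ also vanishes when an entry is negative.

**Proposition 2.6.** *$M=M'$.*

*Proof.* We use induction on $\kappa$. For types with $\kappa=0$, both sides equal $1$.

Let $\kappa\ge1$ and $N=\kappa+3$. Take $a\in[0,\ell]^N$ with sum $\kappa p+\ell-1$. Let $\mathbf e_i$ be the $i$-th unit vector, and let $a^{ij}$ be the tuple obtained by replacing $a_i,a_j$ with the single entry $a_i+a_j+1-p$. We claim that
$$M(a+\mathbf e_1)+\sum_{j\ge4}M(a^{1j})=M(a+\mathbf e_2)+\sum_{j\ge4}M(a^{2j}). \tag{4}$$

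Add a point $z$ with label $1$. Then $\mathcal C=\overline Z(a,1)\subset\overline M_{0,N+1}$ is a projective curve, possibly empty or disconnected.

At a point of $\mathcal C$, a component $C$ with $N_C$ special points satisfies $N_C-3-\kappa(a^C)\ge0$, by Lemmas 2.3 and 2.5. These numbers sum to $1$ minus the number of nodes. Thus each boundary point has exactly one node and two rigid components. By Lemma 2.4, $\mathcal C$ is smooth and transverse to the boundary. It meets $D_S$ in $|Z(a')|\,|Z(a'')|$ points, where $a',a''$ are the two types obtained by splitting $(a,1)$.

Consider the cross-ratio
$$\frac{(z-x_1)(x_2-x_3)}{(z-x_2)(x_1-x_3)} .$$
Its zero divisor on $\overline M_{0,N+1}$ is the sum of the $D_S$ with $z,1\in S$ and $2,3\notin S$. Its polar divisor is obtained by exchanging $1$ and $2$.

We count its zeros on $\mathcal C$. The component containing $z$ has a label $1$, so (2) gives $\kappa'\le1$. There are two cases.

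- If $\kappa'=0$, then $S=\{z,1\}$. The contribution is $M(a+\mathbf e_1)$.
- If $\kappa'=1$, then $S=\{z,1,j\}$, with $j\ge4$ and $a_1+a_j+1\ge p$. Put $c=p-1-a_1$, so $1\le c\le a_j$. The form $x^{a_1}(x-1)^{a_j}(x-z)\,dx$ is exact precisely when $\binom{a_j}{c-1}+z\binom{a_j}{c}=0$. The unique solution is $z=(a_1+1)/(a_1+a_j+2)$, which is neither $0$ nor $1$. The contribution is therefore $M(a^{1j})$.

Equating the numbers of zeros and poles proves (4).

Next we check (4) for $M'$. Put $c_i=p-1-a_i$. There are $\kappa$ indices $j\ge4$, and
$$[c_1-1][c_j]+[c_1+c_j]=[c_1][c_j+1].$$
The left side of (4) for $M'$ is therefore
$$(\kappa-1)!\sum_{j\ge4}J\Big([c_j+1]\prod_{i\ne j}[c_i]\Big),$$
which is symmetric in the indices $1$ and $2$.

By induction, $M-M'$ takes the same value at $a+\mathbf e_1$ and $a+\mathbf e_2$. The same holds for any pair of indices. Starting from any rigid type, move units from the other entries to the first until it reaches $p-1$. This is possible because the sum exceeds $p-1$. The difference $M-M'$ is unchanged at each step, and is zero at the end. ∎

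### 2.5. The general case

**Lemma 2.7.** *If $a$ occurs and $a_1\ge a_2+2$, then $(a_1-1,a_2+1,a_3,\dots,a_N)$ occurs.*

*Proof.* We use induction on $N$. For rigid types, which include all occurring types with $N=3$, the assertion follows from Proposition 2.6 and (3).

Otherwise, $Z(a)$ contains an irreducible curve by Lemma 2.3. Normalize $x_1=0$ and $x_2=\infty$. Some ratio $x_i/x_j$ with $i,j\ge3$ is nonconstant on this curve, so it takes the value $1$ on the smooth completion. Hence $\overline Z(a)$ meets a divisor $D_S$ with $i,j\in S$ and $1,2\notin S$.

By Lemma 2.5, both $a'$ and $a''$ occur. The type $a''$ is shorter than $a$ and contains $a_1,a_2$. Apply the induction hypothesis to $a''$, and glue the result to $a'$ by Lemma 2.4. ∎

*Proof of Theorem B.* Necessity is Lemma 2.2, and the count is Proposition 2.6. For sufficiency, consider
$$d\Big(\frac1{x^q-1}\Big)=\frac{-q\,x^{q-1}\,dx}{(x^q-1)^2}.$$
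It has $q$ double poles, and order $q-1\equiv\rho$ at both $0$ and $\infty$. Thus $\mu$ occurs. After padding with zeros, every partition dominated by $\mu$ is obtained from $\mu$ by the moves in Lemma 2.7. Lemma 2.1 completes the proof. ∎

*Proof of Corollary C.* By [Da, Theorem 1.2], the deformation exists if and only if there is a Hurwitz tree of type $\{h_1,\dots,h_r\}$. Such a tree is a stable marked curve of genus $0$ with an exact form on each component. The forms have orders $h-2,-h_1,\dots,-h_r$ at the marked points, orders summing to $-2$ at each node, and no other zeros or poles. It also has edge thicknesses, which can be chosen freely and determine its depths.

By repeated use of Lemma 2.4, such a tree exists if and only if one with a single component exists. (For $p=2$, the latter always exists.) Now apply Theorem B. ∎

## 3. Logarithmic forms

When the residues are not prescribed, logarithmic forms give no further obstruction.

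**Proposition 3.1.** *Let $d_1,\dots,d_s\ge0$ with $d_j\not\equiv-1\pmod p$. There is a form $df/f$ on $\mathbb P^1_k$ with orders $d_j$ at distinct points $z_j$, with $2+\sum d_j$ simple poles, and with no other zeros or poles.*

*Proof.* Discard the $d_j$ that are zero. For $s=0$, take $f=x$. For $s=1$, take $f=1-x^{d_1+1}$.

For $s\ge2$, induction gives forms
$$\omega_1=\alpha\frac{dx}x+\sum_i\frac{\alpha_i\,dx}{x-x_i},\qquad \omega_2=\sum_i\frac{\beta_i\,du}{u-u_i}$$
for $(d_1,\dots,d_{s-1})$ and $(d_s)$, with residues in $\mathbb F_p^\times$. We have chosen coordinates so that $\omega_1$ has poles at $0$ and $\infty$, and $\omega_2$ has a pole at $\infty$. Scale $\omega_2$ by an element of $\mathbb F_p^\times$ so that $\sum\beta_i=\alpha$.

Now let $t,x_i,u_i,z_j$ vary, and consider the logarithmic form
$$\omega=\sum_i\frac{\alpha_i\,dx}{x-x_i}+\sum_i\frac{\beta_i\,dx}{x-tu_i}.$$
Expand it at $x=z_j$ for $j<s$. Also expand it at $u=z_s$ in the coordinate $u=x/t$. At each $z_j$, impose the vanishing of the Taylor coefficients of index $m$, where $0\le m<d_j$ and $m\not\equiv-1\pmod p$.

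These equations are regular at $t=0$. There they separate into the corresponding equations for $\omega_1$ and $\omega_2$, in disjoint sets of variables. We claim that each set has independent differentials.

Consider $\omega_1$. To first order, moving its $\sum_{j<s}d_j$ poles $x_i$ adds $dg$, where $g$ is an arbitrary linear combination of the functions $1/(x-x_i)$. By interpolation, $g$ can be prescribed modulo $(x-z_j)^{d_j}$ for all $j<s$ simultaneously. This prescribes the variations of all relevant coefficients of index at most $d_j-2$.

Among the coefficients of index less than $d_j$, moving $z_j$ changes only that of index $d_j-1$ to first order. The derivative is $d_j$ times the leading coefficient. It is nonzero whenever that index is among our equations. This proves the claim for $\omega_1$, and the same argument applies to $\omega_2$.

The solution scheme is therefore smooth over the $t$-line at the initial point. It has a point with $t\ne0$ at which all poles and all prescribed zeros are distinct. There $\omega$ has $2+\sum d_j$ simple poles.

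At a point where it is regular, a logarithmic form cannot have order congruent to $-1$, since it equals $df/f$ for a local unit $f$. Thus $\omega$ has order at least $d_j$ at the $j$-th point. Its degree is $-2$, so equality holds and there are no other zeros. ∎

## 4. Covers of degree $p$

We now prove Theorem A(b) for $n=p$. The normal forms and the patching method in this section follow [GM, He, BT]. We include the arguments in the form needed here.

### 4.1. Normal forms

Let $Y\to\mathbb P^1_K$ be given by $y^p=f$. Let $\sigma(y)=\zeta y$, where $\zeta$ is a primitive $p$-th root of unity. Put $\lambda=\zeta-1$, so that $\operatorname{val}(\lambda^p)=\tau$. Let $\xi$ be a type 2 point of the Berkovich line, with residue function field $k(\xi)$.

**Lemma 4.1.** *After multiplying $f$ by a $p$-th power in $K(x)$, one of the following holds at $\xi$.*

- **(L)** *$|f|=1$ and $\bar f\notin k(\xi)^p$.*
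- **(E)** *$f=1+cg$, where $c\in K$, $0<\operatorname{val}c<\tau$, $|g|=1$ and $\bar g\notin k(\xi)^p$.*
- **(S)** *$f=1+\lambda^pg$ with $|g|\le1$.*

*Proof.* If $f$ is a $p$-th power in the completed field $\mathcal H=\mathcal H(\xi)$, approximation gives (S).

Otherwise, $\mathcal H(y)/\mathcal H$ has residue degree $p$, because $\mathcal H$ is stable [BGR, §5.3] and has divisible value group. The extension thus has an orthonormal basis containing $1$. Hence $y$ has a best approximation $h\in\mathcal H$, which we may take in $K(x)$.

If $|y-h|=|y|$, scaling gives (L). If not, write $y/h=1+bw$, with $b\in K$, $|b|<1$, $|w|=1$ and $\bar w\notin k(\xi)$. Since $|\sigma w-w|\le1$, we have $|b|\ge|\lambda|$. Expanding $(1+bw)^p$ gives (E) if $|b|>|\lambda|$, and (S) if $|b|=|\lambda|$. ∎

Define the *depth* $\delta(\xi)$ to be $\tau$, $\tau-\operatorname{val}c$ and $0$ in these three cases. In case (S), the residue cover is the Artin–Schreier cover $w^p-w=\bar g$, which may be split. In cases (L) and (E), put $\omega=d\bar f/\bar f$ and $\omega=d\bar g$, respectively.

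In cases (L) and (E), there is one point $\eta$ above $\xi$, and its residue field is $k(\xi)^{1/p}$. Its valuation ring is generated by $w=y$, respectively $w=(y-1)/c^{1/p}$. In both cases $\operatorname{val}(\sigma w-w)=\delta(\xi)/p$. Writing $z$ as a polynomial of degree less than $p$ in $w$ gives
$$\delta(\xi)=p\operatorname{val}_\eta(\sigma z-z)\qquad\text{whenever }|z|_\eta=1\text{ and }\bar z\notin k(\eta)^p. \tag{5}$$
In particular, $\delta$ is well defined.

A tangent direction $e$ at $\xi$ is a point of the residue line. It is represented by thin annuli $0<\operatorname{val}t<\varepsilon$.

**Lemma 4.2.** *On such an annulus, for small $\varepsilon$ and a suitable coordinate $t$, the cover has one of the following forms, compatibly with $\sigma$.*

1. *In case* (L), *if $\omega$ has a pole at $e$, the cover is $y^p=t^\alpha$ with $\alpha\equiv\operatorname{res}_e\omega$. Here $\delta\equiv\tau$.*
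2. *In all other directions in cases* (L) *and* (E), *and in ramified directions in case* (S), *the cover is*
$$y^p=1+ct^{-s},\qquad p\nmid s,\qquad \operatorname{val}c=\tau-\delta(\xi).$$
*Here $s=-\operatorname{ord}_e\omega-1$ in cases* (L) *and* (E), *and $s>0$ is the ramification jump in case* (S). *Along the skeleton of the annulus, $\delta=\delta(\xi)+s\operatorname{val}t$.*
3. *In unramified directions in case* (S), *the cover is split and $\delta\equiv0$.*

*Proof.* Suppose a rational function has norm $1$ at $\xi$ and its reduction has order $m$ at $e$. On a thin annulus it equals $\gamma t^m(1+u)$, with $\gamma\in K$, $|\gamma|=1$ and $|u|<1$. If $p\nmid m$, it is therefore the $m$-th power of a coordinate. This proves part 1.

In the other directions in case (L), multiply $f$ by a $p$-th power so that $\bar f-1$ has order $\operatorname{ord}_e\omega+1$.

In case (E), multiplying $f$ by $(1-c^{1/p}h)^p$, with $|h|\le1$, replaces $\bar g$ by $\bar g-\bar h^p$. We can thus arrange that $\operatorname{ord}_e\bar g=\operatorname{ord}_e\omega+1$.

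In case (S), multiplying by $(1-\lambda h)^p$ replaces $\bar g$ by $\bar g-\bar h^p+\bar h$. We can arrange that $\bar g$ has a pole of order prime to $p$ at $e$, or vanishes there. In the latter case, the binomial series gives a $p$-th root of $f$ on the annulus.

The first paragraph now gives the stated equations. The depth is read off from them. ∎

**Lemma 4.3.** *The cover $y^p=t^\alpha$ of an open annulus is an open annulus if $p\nmid\alpha$. The same holds for $y^p=1+ct^{-s}$ if $p\nmid s$ and $0<\operatorname{val}(ct^{-s})<\tau$ throughout the annulus.*

*Proof.* The first assertion is clear. For the second, put $u=y-1$. Then $0<\operatorname{val}u<\tau/p$, and the equation reads $ct^{-s}=u^p(1+\epsilon(u))$ with $|\epsilon(u)|<1$. This is a Kummer cover of an annulus in the coordinate $u$, of degree prime to $p$. It is connected because $\gcd(s,p)=1$, so it is an annulus. ∎

### 4.2. Necessity

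Suppose that $Y$ realizes a tropical $\mathbb Z/p$-cover of $T$. Let $U$ be one of the discs, annuli or punctured discs complementary to the vertices. If the cover splits over $U$, then $\delta=0$ there.

Otherwise, its preimage is a single disc, annulus or punctured disc, with a coordinate $z$. The automorphism $\sigma$ has no fixed $K$-point on it, so $\sigma z-z$ is invertible.

Suppose $U$ corresponds to an edge, which is then wild. Since $\sigma$ preserves the ends, $\sigma z/z=\gamma(1+u)$ with $|\gamma|=1$ and $|u|<1$. As $\sigma^p=1$, we have $\bar\gamma=1$. Thus $\sigma$ acts trivially on the residue fields along the skeleton, which excludes case (S). By (5),
$$\delta=p\operatorname{val}(\sigma z/z-1).$$
This is positive and affine on the open edge. Lemma 4.2 shows that $\delta$ extends continuously to $T$ and satisfies the edge conditions in (W1).

Suppose instead that $U$ is a disc attached at a vertex $v$. Then $\operatorname{val}(\sigma z-z)$ is constant. The same formula for $\delta$ holds near the boundary, where the distance from $v$ is $p\operatorname{val}z$. So $\delta$ has slope $-1$ into $U$. By Lemma 4.2, $\delta(v)>0$ and $\omega$ has order $0$ in this direction.

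It follows that, at each vertex, all zeros and poles of $\omega$, or all branch points of the Artin–Schreier cover, lie in directions of $T$.

If $\delta(v)>0$, then $\deg\omega=-2$ gives (W2). The residue curve has genus $0$, which gives (RH). If also $\delta(v)<\tau$, then $\omega$ is exact, and Theorem B gives (W3).

If $\delta(v)=0$, then (RH) is the Riemann–Hurwitz formula for the residue cover.

Finally, every wild vertex lies on a wild edge. This follows from (W2) if $\delta(v)>0$. If $\delta(v)=0$, it holds because a connected Artin–Schreier cover of $\mathbb P^1$ is ramified. Condition (T) is vacuous.

### 4.3. Sufficiency

Suppose that $\delta$ satisfies the conditions. For each vertex $v$, we choose distinct finite points $x_e\in\mathbb P^1_k$, indexed by the edges at $v$, and a function as follows.

- If $\delta(v)=\tau$, all $s_e\le0$. By (W1), (W2) and Proposition 3.1, there is a form $d\bar f/\bar f$ with divisor $\sum(-s_e-1)[x_e]$. Take $\bar f$ with zeros and poles only among the $x_e$.
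- If $0<\delta(v)<\tau$, then (W2), (W3) and Theorem B give a form $d\bar g$ with that divisor. Integrating partial fractions, take $\bar g$ with poles only among the $x_e$.
- If $\delta(v)=0$, choose the points arbitrarily and put $\bar g=\sum_{e\text{ wild}}(x-x_e)^{-s_e}$.

The edges on which $\delta\equiv\tau$ form a forest. Starting at a root of each component, scale the logarithmic forms by elements of $\mathbb F_p^\times$ so that the residues at the two ends of each bounded edge are opposite.

Lift the points and these functions to $K$, using their factorizations or partial fraction expansions. Form the cover $Y_v\to\mathbb P^1_K$ of type (L), (E) or (S), with depth $\delta(v)$ at the Gauss point.

Away from the marked residue discs, $Y_v$ has a model with reduction
$$y^p=\bar f,\qquad w^p=\bar g,\qquad\text{or}\qquad w^p-w=\bar g .$$
This reduction is smooth; in the first two cases, this is because the differential has no zeros there. Hence the preimage of each unmarked residue disc is a disjoint union of discs. By (W1) and (RH), the points above the Gauss point have stabilizer of order $n_v$ and genus $w_v$.

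Choose a small positive $\varepsilon\in\Lambda$. Let $U_v$ be the complement of the closed discs $\operatorname{val}(x-x_e)\ge\varepsilon$ in the analytic line. Its ends are thin annuli, on which Lemma 4.2 describes $Y_v$.

For each bounded edge $e$, take the annulus $A_e=\{0<\operatorname{val}t<|e|\}$ with the following cover:

- the split cover, if $e$ is not wild;
- $y^p=t^\alpha$, if $\delta\equiv\tau$ on $e$, where $\alpha$ is the chosen residue at the initial vertex;
- $y^p=1+ct^{-s}$ otherwise, where $\operatorname{val}(ct^{-s})=\tau-\delta$ along $e$.

By Lemma 4.3, these covers are disjoint unions of annuli. For a leg, take an open disc with either the split cover or the normalization of $y^p=t^\alpha$, and mark its centre.

Lemma 4.2 identifies each end of these covers equivariantly with the corresponding end of $Y_v|_{U_v}$. At the far end of $A_e$, substitute $t=\gamma/t'$ with $\operatorname{val}\gamma=|e|$. This changes the signs of $\alpha$ and $s$, as required. Constants $c$ of equal valuation are identified by rescaling the coordinate.

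Glue both the bases and the covers along these thin annuli. The result is a finite $\mathbb Z/p$-cover of compact, separated, smooth analytic curves without boundary. Such curves and their morphisms are algebraic [Be, §3.4]. The base has skeleton $T$ with all weights zero, so it has genus $0$ [BPR] and is $\mathbb P^1$. By construction, the preimage of $T$ is a skeleton isomorphic to $\Sigma$, and the depth function is $\delta$. This proves Theorem A(b) for $n=p$. ∎

## 5. Proof of Theorem A

Let $m,m_v,m_e$ be the prime-to-$p$ parts of $n,n_v,n_e$. If $p=0$, they are these numbers themselves.

### 5.1. The tame part

Embed $T$ as a skeleton of some $(\mathbb P^1,B)$, with $\infty\notin B$. A $\mathbb Z/m$-cover branched within $B$ has an equation
$$y^m=\prod_{b\in B}(x-b)^{\alpha_b},\qquad \sum_b\alpha_b\equiv0\pmod m .$$
For an oriented edge $e$, let $\alpha_e\in\mathbb Z/m$ be the sum of the $\alpha_b$ beyond $e$. This is a flow: it changes sign with the orientation, and the outgoing values at each vertex sum to zero. Every flow arises in this way.

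An analytic function $1+u$ with $|u|<1$ has an $m$-th root. The cover therefore splits over the complementary discs, and is $y^m=t^{\alpha_e}$ over the annulus or punctured disc of $e$. Its residue cover at $v$ is the Kummer cover with exponents $\alpha_e$.

So the preimage of $T$ is a skeleton. The stabilizer orders are those of $\langle\alpha_e\rangle$ and $\langle\alpha_e:e\ni v\rangle$, and the weights obey the tame Riemann–Hurwitz formula. This is the computation of [BH, §4]. Part (a) now follows from the next lemma, whose local step is Harvey's [Ha].

**Lemma 5.1.** *A flow with stabilizer orders $m_e,m_v$ exists if and only if* (T) *holds.*

*Proof.* At one vertex, we need elements of $\mathbb Z/m_v$ of orders $m_e$ that generate the group and sum to zero. By the Chinese remainder theorem, we may work in a primary factor $\mathbb Z/r^j$. Condition (T) counts the elements that must be units.

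Generation requires at least one unit. Reducing the sum modulo $r$ shows that there must be at least two, and an even number if $r=2$.

Conversely, choose the nonunits arbitrarily with the required orders. Under (T), we can choose all but one of the units so that their sum is a unit. The last element is then determined by the sum condition, and is a unit.

Finally, $(\mathbb Z/m)^\times$ acts transitively on the elements of $\mathbb Z/m$ of any given order. Moving outward from a root of $T$, multiply each local solution by a unit so that it matches the preceding one along their common edge. This gives a flow. ∎

### 5.2. Combining the two parts

Let $n=pm$ with $p\nmid m$. A $G$-cover $X$ is the normalized fibre product of its quotients $Y$ and $Y'$, of degrees $p$ and $m$ over $\mathbb P^1$. Its stabilizer orders are the products of theirs.

Let $T$ be a skeleton of $(\mathbb P^1,B)$, where $B$ contains the branch points. Its preimage in $X$ is a skeleton if and only if its preimage in $Y$ is one. Indeed, an étale Kummer cover of degree $m$ of a disc, annulus or punctured disc is a disjoint union of spaces of the same kind. Conversely, the quotient of such a space by a finite group preserving its ends is of the same kind, with the norm of a coordinate as coordinate.

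Assume that these preimages are skeleta, and let $\delta$ be the depth function of $Y$. We check that the weights of $X$ satisfy (RH).

- If $v$ is not wild, the residue curve of $X$ is that of $Y'$, and all $s_e=0$.
- If $\delta(v)>0$, the residue curve of $X$ is purely inseparable over that of $Y'$, so it has the same genus. All edges at $v$ are wild. By (W2), the right side of (RH) simplifies to $m_v\big(-2+\sum_e(1-1/m_e)\big)$, as required.
- If $v$ is wild and $\delta(v)=0$, the residue extension is the compositum of a Kummer extension and an Artin–Schreier extension. Above a wild edge, its lower ramification jump is $m_es_e$. Thus each of the $n_v/n_e$ points above any edge $e$ has different exponent $n_e-1+(p-1)m_es_e$. The Riemann–Hurwitz formula gives (RH).

If $\Sigma\to T$ is realizable, then §4.2 applied to $Y$ gives (W1)–(W3). Lemma 5.1 applied to $Y'$ gives (T), and we have just proved (RH).

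Conversely, assume the conditions of Theorem A(b). The construction in §4.3, applied to $\delta$ and the $p$-parts of the stabilizers, gives a cover $Y$ and an embedding of $T$ as a skeleton of $(\mathbb P^1,B)$. (That construction uses (RH) only to identify the weights.) On this same marked line, Lemma 5.1 gives $Y'$.

The normalized fibre product $X$ has the prescribed stabilizers, so it is connected because $\Sigma$ is. Its weights satisfy (RH) for the same $\delta$, and therefore equal the $w_v$. Hence $X$ realizes $\Sigma\to T$. ∎

**Remark 5.2 (fields of definition).** Suppose $K$ is the completed algebraic closure of a discretely valued field $K_0$, as in the setting of [BH]. Then the realization can be chosen over a finite extension of $K_0$.

To see this, write it as $y^n=\prod_{b\in B}(x-b)^{\alpha_b}$. Around a point $b$, choose a small open disc $D$ on which the other factors are $n$-th powers. If $b'$ is close enough to $b$, then $(x-b')/(x-b)$ is an $n$-th power outside a closed subdisc of $D$. Replacing $b$ by $b'$ leaves the cover unchanged outside that subdisc, and over $D$ the cover still has the form $y^n=t^{\alpha_b}$. The tropical cover is therefore unchanged, and we may take every $b$ algebraic over $K_0$.
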